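# Face lifts of real free spectrahedra via the normalized trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evert and Graham proved that the free extreme points of the graded lift of a face of a bounded real free spectrahedron are free extreme in the whole spectrahedron. We deduce this from two short observations. Membership in the lift depends only on the normalized trace, and every nontrivial one-step dilation can be replaced by one that preserves the normalized trace. The proof is self-contained and does not need boundedness. We also give a short explicit proof of their theorem on level-two free extreme points over polygons.

## 1. Statement and previous work

All matrices are real. A *tuple* of size $n$ is a list $X=(X_1,\dots,X_h)$ of symmetric $n\times n$ matrices. Operations on tuples act coordinatewise, and $\cong$ denotes orthogonal equivalence. An affine function $\ell(x)=c_0+\sum c_jx_j$ is evaluated by $\ell(X)=c_0I+\sum c_jX_j$.

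A *matrix convex combination* of tuples $Y^k$ is a finite sum $\sum V_k^TY^kV_k$ with $\sum V_k^TV_k=I$. We write $\operatorname{mconv}(C)$ for the set of such combinations of elements of $C$. The set $C$ is *matrix convex* if $C=\operatorname{mconv}(C)$. Its tuples of size $n$ form its *level* $C(n)$.

A point $X$ of a matrix convex set $C$ is *free extreme* if, whenever $X$ is such a combination with all $Y^k\in C$ and all $V_k\ne0$, each $Y^k$ is equivalent to $X$ or to $X\oplus Z$ for some $Z\in C$. These points form the set $\partial^{\rm free}C$.

Given symmetric $d\times d$ matrices $A_0,\dots,A_h$, put
$$L(X)=I\otimes A_0+\sum_{j=1}^h X_j\otimes A_j,\qquad \mathcal D=\{X: L(X)\succeq0\}.\tag{1}$$
The set $\mathcal D$ is matrix convex. It is called a *free spectrahedron* if the pencil $L$ is *monic*, that is, $A_0=I$. The *graded lift* of a nonempty face $F$ of the convex set $\mathcal D(1)$ is the matrix convex set
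$$G=\mathcal D\cap\operatorname{mconv}(\operatorname{aff}F).$$

**Theorem 1.** *Let $\mathcal D$ be as in (1), and let $G$ be the graded lift of a $g$-dimensional face $F$ of $\mathcal D(1)$.*

*(a) A point of $G$ is free extreme in $G$ if and only if it is free extreme in $\mathcal D$.*

*(b) Let $\varphi:\mathbb R^g\to\operatorname{aff}F$ be an affine bijection with $\varphi(0)$ in the relative interior of $F$, and let $K=\{Y:\varphi(Y)\in G\}$. Then $K$ is a free spectrahedron, it is bounded if $\mathcal D$ is, and*
$$Y\in\partial^{\rm free}K\iff\varphi(Y)\in\partial^{\rm free}G\iff\varphi(Y)\in\partial^{\rm free}\mathcal D.$$

**Previous work.** For bounded $\mathcal D$ and monic $L$, this is the main theorem of Evert and Graham [4, Theorem 4.4 and Corollary 4.5]. Their "standard position" is the case $\varphi(Y)=(Y,I,0,\dots,0)$. The case in which $F$ is a point is due to Evert, Helton, Klep and McCullough [1]. For free polyhedra, Netzer [5] proved the related fact that generation by matrices of bounded size passes to faces.

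The proof in [4] is the only earlier one I know. It moves $F$ into standard position and builds a monic pencil for $K$ with a pseudoinverse. It then applies the kernel criterion of Evert and Helton [2, Lemma 2.1] in $\mathcal D$. Compression to level two and a perturbation argument from [1] eliminate the directions transverse to $F$. Finally, it transports a kernel inclusion to the pencil of $K$ and applies the kernel criterion there.

**What is new.** We replace this chain of steps by two lemmas about the normalized trace
$$\tau(X)=\tfrac1n(\operatorname{tr}X_1,\dots,\operatorname{tr}X_h)\in\mathbb R^h,\qquad X\text{ of size }n.$$
The first lemma does not use the pencil, and the second does not involve the face. Part (a) follows from them at once. It needs no adapted coordinates, relative interior point, second pencil, or kernel criterion for extremality. Part (b) is then a change of variables.

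Section 3 gives a direct proof of the other principal result of [4], the polygon theorem.

## 2. Proof of Theorem 1

By a *dilation* of a tuple $X$ of size $n$ we mean a tuple of size $n+1$ of the form
$$Z=\begin{pmatrix}X&\beta\\ \beta^T&\gamma\end{pmatrix}.\tag{2}$$
It is *trivial* if $\beta=0$. A tuple is *irreducible* if its coordinates have no common invariant subspace other than $0$ and $\mathbb R^n$.

We use two known restatements of the definitions. Neither concerns faces or spectrahedra, and both are proved in the appendix.

* **(A)** A point of a matrix convex set $C$ is free extreme if and only if it is irreducible and all its dilations in $C$ are trivial.
* **(B)** For an affine subspace $H\subseteq\mathbb R^h$, we have $X\in\operatorname{mconv}(H)$ if and only if $v^TXv\in H$ for every unit vector $v$.

**Lemma 2.** $G=\{X\in\mathcal D:\tau(X)\in F\}$.

*Proof.* Let $X\in\mathcal D(n)$. As for any face, $F=\mathcal D(1)\cap\operatorname{aff}F$. So by (B), $X\in G$ if and only if $v^TXv\in F$ for every unit vector $v$. Every unit vector belongs to an orthonormal basis $v_1,\dots,v_n$, and for every such basis
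$$\tau(X)=\tfrac1n\sum_i v_i^TXv_i.$$
An average of points of $\mathcal D(1)$ lies in the face $F$ if and only if each of them does. ∎

**Lemma 3.** *If the dilation $Z$ in (2) lies in $\mathcal D$, then for all small $t>0$,*
$$Z_t=\begin{pmatrix}X&t\beta\\ t\beta^T&\tau(X)\end{pmatrix}\in\mathcal D.$$

*Proof.* Write
$$L(Z)=\begin{pmatrix}L(X)&B\\ B^T&L(\gamma)\end{pmatrix}\succeq0.$$
Here $B=\sum_j\beta_j\otimes A_j$ is a column of *symmetric* $d\times d$ blocks $B_1,\dots,B_n$. The matrix $S=L(\tau(X))$ is the average of the $n$ diagonal blocks of $L(X)$, which are positive semidefinite.

If $Su=0$, the quadratic form of each of these diagonal blocks vanishes at $u$. Since $L(Z)\succeq0$, it follows that $L(Z)(e_i\otimes u)=0$ for $i\le n$. The last block row gives $B_iu=B_i^Tu=0$. Hence $B\Pi=B$, where $\Pi$ is the orthogonal projection onto $(\ker S)^\perp$. Therefore
$$L(Z_t)=\begin{pmatrix}I&0\\0&t\Pi\end{pmatrix}L(Z)\begin{pmatrix}I&0\\0&t\Pi\end{pmatrix}+\begin{pmatrix}0&0\\0&S-t^2\,\Pi L(\gamma)\Pi\end{pmatrix}.$$
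Since $S$ is positive definite on the range of $\Pi$, both terms are positive semidefinite for small $t$. ∎

**Proof of Theorem 1(a).** Let $X\in\partial^{\rm free}G$, and let $Z\in\mathcal D$ be a dilation of $X$. Take $Z_t\in\mathcal D$ as in Lemma 3. Since $\tau(Z_t)=\tau(X)$, Lemma 2 gives $Z_t\in G$. By (A) applied to $G$, the tuple $X$ is irreducible and $t\beta=0$. Thus $Z$ is trivial, and (A) applied to $\mathcal D$ gives $X\in\partial^{\rm free}\mathcal D$. The converse follows from (A) because $G\subseteq\mathcal D$. ∎

**Proof of Theorem 1(b).** Let $\psi:\mathbb R^h\to\mathbb R^g$ be an affine left inverse of $\varphi$. On tuples, affine maps commute with matrix convex combinations, including direct sums and orthogonal conjugations. Hence $\varphi$ and $\psi$ are inverse bijections between $K$ and $G$ that preserve free extreme points and boundedness. By (B), every $\varphi(Y)$ lies in $\operatorname{mconv}(\operatorname{aff}F)$, so $\varphi(Y)\in G$ if and only if $\varphi(Y)\in\mathcal D$. With (a), this gives the equivalences.

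It also shows that $K$ is defined by the pencil
$$L(\varphi(Y))=I\otimes M_0+\sum_j Y_j\otimes M_j,$$
which we make monic in the usual way. Since $\varphi(0)$ is in the relative interior of $F$, we have $M_0\succeq0$ and $M_0\pm\varepsilon M_j\succeq0$ for some $\varepsilon>0$. So every $M_j$ vanishes on $\ker M_0$. Delete this common zero block and multiply each coefficient on both sides by $M_0^{-1/2}$. (If $M_0=0$, then $K$ consists of all tuples and is defined by the constant pencil $I$.) ∎

**Remarks.** Lemma 3 refines [2, Lemma 2.1(2)], where the corner $\gamma$ is replaced by the interior point $0$. That choice leaves every proper face, whereas $\tau(X)$ lies in every face whose lift contains $X$. The symmetry of the blocks $B_i$ is where the real field enters, as it does in [1] and [4].

Lemma 2 holds for every matrix convex set, but Lemma 3 and Theorem 1(a) do not. Consider the pairs $X$ for which $v^TXv$ lies in the closed unit disc for all unit vectors $v$. The point $(1,0)$ is free extreme in the lift of the face $\{(1,0)\}$. In the whole set it has the nontrivial dilation
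$$\left(\begin{pmatrix}1&0\\0&-1\end{pmatrix},\begin{pmatrix}0&1\\1&0\end{pmatrix}\right).$$

## 3. Polygons

For a polytope $P=\{x:\ell_1(x)\ge0,\dots,\ell_m(x)\ge0\}$, the maximal matrix convex set over $P$ is
$$\mathcal W^{\max}(P)=\{X:\ell_i(X)\succeq0\text{ for all }i\}=\{X:v^TXv\in P\text{ for all unit }v\}.$$
It has the form (1), with diagonal $A_j$.

The next result gives [4, Theorem 3.3 and Corollary 3.4]. The proof there encloses $P$ in a suitable bounded quadrilateral and maps that quadrilateral to a square using the projective theory of [3]. It then uses classifications of the inscribed ellipses and free extreme points of the square. For at least five sides, Netzer [5] constructs free extreme points at every even level, also relying on [3].

We keep the idea, common to [4] and [5], of perturbing a commuting pair. The normalization by $R$ below is the one underlying the projective maps of [3]. However, we write the points down explicitly and verify extremality by a dimension count, so none of the results just listed is needed.

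**Theorem 4.** *Let $p,q$ be nonadjacent vertices of a convex polygon $P\subset\mathbb R^2$. For small $t>0$ there are pairwise inequivalent free extreme points $X^t$ of $\mathcal W^{\max}(P)$, of size two, with $X^t\to p\oplus q$ as $t\to0$.*

*Proof.* Take one inequality $\ell_i\ge0$ for each side, with $\ell_1,\ell_2$ vanishing at $p$ and $\ell_3,\ell_4$ vanishing at $q$. Any other $\ell_i$ is positive at both $p$ and $q$.

Rescale so that $\ell_1(q)=\ell_2(q)$ and $\ell_3(p)=\ell_4(p)$. The nonzero functions $\ell_1-\ell_2$ and $\ell_3-\ell_4$ then both vanish on the line $pq$, so they are proportional. After multiplying $\ell_3,\ell_4$ by a common positive number and swapping them if necessary, these differences are equal. We can therefore write
$$\ell_1=a+c,\qquad \ell_2=a-c,\qquad \ell_3=b+c,\qquad \ell_4=b-c.$$
Here $a(p)=0<a(q)$, $b(q)=0<b(p)$, and $c\neq0$ vanishes at $p$ and $q$. Hence $a,b,c$ form a basis of the space $\mathcal A$ of affine functions on $\mathbb R^2$.

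*Construction.* Define a linear map $\Phi_t$ on $\mathcal A$ by
$$\Phi_t(a)=\begin{pmatrix}t^2&0\\0&1\end{pmatrix},\qquad \Phi_t(b)=\begin{pmatrix}1&0\\0&t^2\end{pmatrix},\qquad \Phi_t(c)=\begin{pmatrix}0&t\\t&0\end{pmatrix}.$$
Then $\Phi_t(\ell_i)=u_iu_i^T$ for $i\le4$, where $u_{1,2}=(t,\pm1)^T$ and $u_{3,4}=(1,\pm t)^T$. Also
$$\Phi_0(\ell)=\operatorname{diag}\big(\ell(p)/b(p),\ \ell(q)/a(q)\big)\qquad(\ell\in\mathcal A).$$
So for small $t\in[0,1)$, the matrices $\Phi_t(1)$ and $\Phi_t(\ell_i)$, $i>4$, are positive definite.

Put $R=\Phi_t(1)^{-1/2}$. The linear map $\ell\mapsto R\,\Phi_t(\ell)R$ sends $1$ to $I$, so there is a unique pair $X^t$ with
$$\ell(X^t)=R\,\Phi_t(\ell)R\qquad(\ell\in\mathcal A).$$
This pair lies in $\mathcal W^{\max}(P)$ and tends to $X^0=p\oplus q$.

Now let $t>0$. The matrices $\ell(X^t)$ exhaust the symmetric $2\times2$ matrices, so $X^t$ is irreducible. The eigenvalues of $a(X^t)^{-1}b(X^t)$ are $t^2$ and $t^{-2}$, so different values of $t$ give inequivalent pairs.

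*Extremality.* Let $E$ be the space of linear maps $\eta:\mathcal A\to\mathbb R^2$ such that $\eta(\ell_i)\in\operatorname{ran}\ell_i(X^t)$ for $i\le4$. Such a map is determined by the four scalars $s_i$ with $\eta(\ell_i)=s_iRu_i$. Since $\ell_1-\ell_2=\ell_3-\ell_4$, they satisfy
$$s_1u_1-s_2u_2=s_3u_3-s_4u_4.$$
These are two independent equations, so $\dim E\le2$. The maps $\ell\mapsto\ell(X^t)w$, for $w\in\mathbb R^2$, form a two-dimensional subspace of $E$. They therefore exhaust $E$.

Let $Z\in\mathcal W^{\max}(P)$ be a dilation of $X^t$, and let $\eta(\ell)\in\mathbb R^2$ be the upper right block of $\ell(Z)$. Positivity of the matrices $\ell_i(Z)$ gives $\eta\in E$, so $\eta(\ell)=\ell(X^t)w$ for some $w$. But $w=\eta(1)=0$. Thus $Z$ is trivial, and $X^t$ is free extreme by (A). ∎

Together, the two theorems recover the application to free extreme points in [4, Corollary 4.6].

**Corollary 5.** *Suppose a polytope $Q$ has a two-dimensional face $F$ that is not a triangle. Then $\mathcal W^{\max}(Q)$ has uncountably many inequivalent free extreme points of size two. Each vertex of $F$ is a limit of compressions of these points, so it is not a crucial free extreme point in the sense of [4].*

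*Proof.* Apply Theorem 1(b) to $\mathcal D=\mathcal W^{\max}(Q)$. Since $v^T\varphi(Y)v=\varphi(v^TYv)$ for unit vectors $v$, we have $K=\mathcal W^{\max}(P)$, where $P=\varphi^{-1}(F)$. Each vertex $p$ of $P$ has a nonadjacent vertex $q$. With $X^t$ from Theorem 4, the points $\varphi(X^t)$ are pairwise inequivalent and free extreme in $\mathcal D$. Their upper left entries tend to $\varphi(p)$. ∎

## Appendix: proofs of (A) and (B)

Statement (A) is [1, Theorem 1.1(3)] over $\mathbb C$, and [2, Theorem 1.2] covers real free spectrahedra. Statement (B) is essentially [4, Proposition 4.2].

**Proof of (A).** Let $X$ be free extreme. It is irreducible, since otherwise it would be a matrix convex combination of its smaller direct summands. A dilation $Z\in C$ compresses to $X$, so $Z\cong X\oplus z$ for some $z\in\mathbb R^h$. Comparing $\operatorname{tr}Z_j$ gives $z_j=\gamma_j$. Comparing $\operatorname{tr}Z_j^2$ then gives $\beta_j=0$.

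Conversely, suppose $X$ is irreducible and has only trivial dilations in $C$. Let $X=\sum V_k^TY^kV_k$ be a matrix convex combination with $Y^k\in C$ and $V_k\neq0$. Put $Y=\bigoplus Y^k\in C$, and let $V$ be the isometry obtained by stacking the $V_k$.

For each unit vector $w\perp\operatorname{ran}V$, compressing $Y$ by the isometry $(V\ \ w)$ gives a dilation of $X$ in $C$, so $w^TYV=0$. Hence $YV=VX$, that is, $Y^kV_k=V_kX$ for all $k$. The symmetric matrix $V_k^TV_k$ therefore commutes with $X$, and by irreducibility it is a positive scalar. So a multiple of $V_k$ is an isometry that identifies $X$ with a direct summand of $Y^k$. Any complementary summand is a compression of $Y^k$, and so lies in $C$. ∎

**Proof of (B).** If $X\in\operatorname{mconv}(H)$, then $v^TXv$ is a convex combination of points of $H$ for each unit vector $v$.

For the converse, choose a basis of the symmetric $n\times n$ matrices of the form $\{w_kw_k^T\}$ with $\sum w_kw_k^T=I$. To obtain one, take any basis of rank-one positive semidefinite matrices and multiply its members on both sides by the inverse square root of their sum. Expand $X=\sum w_kx^kw_k^T$ with $x^k\in\mathbb R^h$.

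Suppose $v^TXv\in H$ for all unit vectors $v$, and let $\ell$ be an affine function vanishing on $H$. Then $v^T\ell(X)v=0$ for all $v$, so
$$0=\ell(X)=\sum_k\ell(x^k)\,w_kw_k^T.$$
Thus every $\ell(x^k)$ is zero. Hence all $x^k$ lie in $H$, and $X\in\operatorname{mconv}(H)$. ∎
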